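\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tZ}{\tilde Z}

\begin{document}

\begin{center}
{\Large\bf The Point Spectrum of the Linearised\\[4pt] Yang-Mills-Higgs Equations}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine all non-zero eigenvalues of the $SU(2)$ Yang-Mills-Higgs equations linearised around the charge one BPS monopole. They are labelled by integers $1\le j<n$, are pairwise distinct, have multiplicity $3(2j+1)$ and lie strictly between $1-n^{-2}$ and $1-(n+\frac1{2j+1})^{-2}$. The main step is to prove that none of the radial systems which couple a massive to a massless field has an eigenvalue, as Feh\'er, Horv\'athy and O'Raifeartaigh expected in 1989. For the Laplace operator on the Atiyah-Hitchin manifold we decide which symmetry sectors have discrete spectrum, and show that it agrees with the Taub-NUT spectrum up to an error which is exponentially small in the angular momentum.
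\end{abstract}

\section{Introduction}

The normalisable oscillations of a soliton describe its excited states in quantum theory, and they are the linear obstruction to the decay of classical perturbations. If all fields are massive, they can be sought in a spectral gap, by variational methods. The BPS monopole of Yang-Mills-Higgs (YMH) theory has no such gap, because the photon and the Higgs particle are massless. All of its bound states are embedded in the continuous spectrum, and to list them one has to distinguish true eigenvalues from arbitrarily narrow resonances.

The study of this problem goes back to Bais and Troost \cite{BT}, who found infinite towers of hydrogen-like states. Feh\'er, Horv\'athy and O'Raifeartaigh \cite{FHO} expressed all fluctuations of non-zero frequency in terms of a scalar operator. For each angular momentum $j\geq1$, this operator splits into a single massive channel and a system of two channels, one massive and one massless. On the basis of the asymptotic form of the equations and of unpublished numerical work, they expected bound states in the single channels only. The lowest coupled system was later studied numerically by Forg\'acs and Volkov \cite{FV} and by Russell and Schroers \cite{RS}, who found an infinite sequence of resonances in it.

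The rigorous results closest to ours are those of Boulton, Schroers and Smedley-Williams \cite{BSS}. They proved that the single channel with $j=1$ has infinitely many eigenvalues, and computed upper bounds for the first few. They also proved the existence of infinitely many eigenvalues in three single channels of the Laplace operator on the Atiyah-Hitchin manifold, and they left the multi-channel problems for both operators open. Later work has treated bi-axial gravitational instantons \cite{BSS2} and eigenforms on gravitational instantons \cite{ACCL}. For the abelian vortex, which does have a gap, the spectrum of equivariant perturbations was recently determined with computer assistance \cite{LPPSS}. We know of no earlier proof that any of the coupled monopole systems is free of eigenvalues.

Our main result, Theorem~\ref{main}, gives the whole non-zero point spectrum of the linearised YMH equations, with no symmetry assumption on the fluctuation. It consists of distinct numbers $\lambda_{j,n}$, $1\le j<n$, of multiplicity $3(2j+1)$, which satisfy
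\begin{equation}\label{bounds}
1-\frac1{n^2}<\lambda_{j,n}<1-\frac1{\big(n+\frac1{2j+1}\big)^2}.
\end{equation}
In particular, the expectation of \cite{FHO} holds for every $j$ and at every energy.

The difficulty lies in the coupled systems. Their coupling is not a small parameter, and the resonances accumulate at the mass threshold. We use an exact version of Fermi's golden rule: at an eigenvalue, the coupling integrated against the determinant of the regular matrix solution must vanish. A maximum principle excludes energies up to $3/4$. Above that energy we show that the integral is positive, although its integrand oscillates. For $j\geq2$ this is done with a multiplier which is the Laplace transform of a positive function, and for $j=1$ by a direct estimate. The only numerical input consists of a few values of elementary functions.

Our second result, Theorem~\ref{AH}, extends the existence theorem of \cite{BSS} for the Atiyah-Hitchin Laplacian from three sectors to every sector in which discrete spectrum is possible. It also gives a quantitative form of the agreement with the Taub-NUT levels of Gibbons and Manton \cite{GM}, which was observed numerically in \cite{M,BSS}. For this operator we do not exclude eigenvalues inside the essential spectrum of a sector.

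Sect.~\ref{general} collects general facts about two-channel systems on the half-line. In Sect.~\ref{YMH} we apply them to the monopole and prove the main theorem. Sect.~\ref{moduli} deals with the Atiyah-Hitchin Laplacian, and Sect.~\ref{conclusion} discusses what remains open. Two elementary estimates are deferred to Appendix~\ref{app}.

\section{Two-channel systems on the half-line}\label{general}

Consider a system
\begin{equation}\label{system}
\psi''=Q\psi,\qquad \psi=\begin{pmatrix}\alpha\\ v\end{pmatrix},\qquad
Q=\begin{pmatrix}Q_1&-g\\-g&Q_2\end{pmatrix},
\end{equation}
with smooth real coefficients on $(0,\infty)$. We assume that it has a real matrix solution
\begin{equation}\label{frob}
\Psi(r)=(1+r^2E(r))\,r^\Lambda,
\end{equation}
where $E$ is smooth up to $r=0$ and $\Lambda\geq1$ is a constant symmetric matrix. Linear combinations of the columns of $\Psi$ are called regular solutions. The matrix $\Psi^T\Psi'-\Psi'^T\Psi$ is constant and vanishes at $0$. Therefore, wherever $\Psi$ is invertible, $\Gamma=\Psi'\Psi^{-1}$ is symmetric. It satisfies $\Gamma'+\Gamma^2=Q$, and $\Gamma=\Lambda/r+O(r)$ near $0$.

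We work with the $2\times2$ minors of the Cauchy data of $\Psi$, as in the compound matrix method \cite{NR}. Label the two columns by $1,2$, write $x\wedge y=x_1y_2-x_2y_1$, and set
\[
P=\alpha\wedge v=\det\Psi,\quad X=\alpha'\wedge v,\quad Y=\alpha\wedge v',\quad
Z=\alpha'\wedge v',\quad K=\alpha'\wedge\alpha=v\wedge v'.
\]
The two expressions for $K$ agree because $\Psi^T\Psi'$ is symmetric. Differentiation gives
\begin{equation}\label{minors}
\begin{gathered}
P'=X+Y,\qquad X'=Z+Q_1P,\qquad Y'=Z+Q_2P,\\
Z'=Q_1Y+Q_2X-2gK,\qquad K'=gP.
\end{gathered}
\end{equation}
Moreover $K(0)=0$, $P>0$ near $0$, and the Pl\"ucker relation reads $XY-PZ=K^2$. Where $P\neq0$,
\begin{equation}\label{Gam}
X=\Gamma_{11}P,\qquad Y=\Gamma_{22}P,\qquad Z=P\det\Gamma,\qquad K=-\Gamma_{12}P.
\end{equation}

The first lemma is the classical Riccati comparison principle \cite{Reid}, adapted to the singular endpoint.

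\begin{lemma}\label{riccati}
Let $G$ be a smooth symmetric matrix function on $(0,R]$.
\begin{enumerate}
\item If $G=O(1/r)$ and $G'+G^2\le Q$, then $P>0$ and $\Gamma\geq G$ on $(0,R]$.
\item If $P>0$ on $(0,R]$, $G=\Lambda/r+O(r)$ and $G'+G^2\geq Q$, then $\Gamma\le G$ on $(0,R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, a regular solution satisfies $(\psi\cdot(\psi'-G\psi))'\geq|\psi'-G\psi|^2$, and $\psi\cdot(\psi'-G\psi)$ vanishes at $0$. If $\psi(r)=0$, it follows that $\psi'=G\psi$ on $(0,r]$ and hence that $\psi\equiv0$. So $\Psi$ is invertible, and the same inequality gives $\Gamma\geq G$. In the second case, every solution of $\psi'=G\psi$ is $O(r)$ at $0$ and satisfies $(\psi\cdot(G-\Gamma)\psi)'\geq|(G-\Gamma)\psi|^2$. Integration from $0$ gives the claim.
\end{proof}

Beyond the first zero of $P$ we need a norm for the minors. For $\sigma>0$ let $N_\sigma=|\det(\Psi'+i\sigma\Psi)|$. By the Pl\"ucker relation,
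\begin{equation}\label{Nsig}
N_\sigma^2=(Z-\sigma^2P)^2+\sigma^2P'^2=Z^2+\sigma^4P^2+\sigma^2(X^2+Y^2+2K^2),
\end{equation}
and $N_\sigma^2=P^2\det(\Gamma^2+\sigma^2)$ where $P\ne0$.

\begin{lemma}\label{growth}
If $Q+\sigma^2\geq0$, then $(\ln N_\sigma)'\le\frac1{2\sigma}\tr(Q+\sigma^2)$.
\end{lemma}

\begin{proof}
Let $\Theta=\Psi'+i\sigma\Psi$. Then $\Theta^*\Theta=\Psi'^T\Psi'+\sigma^2\Psi^T\Psi$ is real and positive definite, so $S=\overline\Theta\Theta^{-1}$ is unitary. We have $\Theta'=i\sigma\Theta+(Q+\sigma^2)\Psi$ and $\Psi\Theta^{-1}=(1-S)/(2i\sigma)$. Hence
\[
(\ln N_\sigma)'=\operatorname{Re}\tr(\Theta'\Theta^{-1})
=\frac1{2\sigma}\operatorname{Re}\tr\big(i(Q+\sigma^2)S\big)\le\frac1{2\sigma}\tr(Q+\sigma^2).\qedhere
\]
\end{proof}

\section{Bound states in the linearised YMH equations}\label{YMH}

\subsection{The BPS monopole and its partial waves}

We use the conventions of \cite{BSS}. With $[t_a,t_b]=\epsilon_{abc}t_c$, the charge one monopole is
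\[
A_i=\frac{1-w}{r^2}(\mathbf x\times\mathbf t)_i,\qquad \phi=-h\,\hat{\mathbf x}\cdot\mathbf t,
\qquad w=\frac r{\sinh r},\qquad h=\coth r-\frac1r .
\]
It solves $D_i\phi=\frac12\epsilon_{ijk}F_{jk}$, where $D_i=\partial_i+[A_i,\cdot\,]$. For a fluctuation $q=(a,\varphi)$, the linearised Bogomol'nyi operator is
\[
(\cB q)_i=\epsilon_{ijk}D_ja_k-D_i\varphi+[\phi,a_i].
\]
The Hessian of the energy is $\cB^*\cB$. The linearised YMH equations for the perturbation $qe^{i\omega t}$ in the temporal gauge are therefore
\begin{equation}\label{lin}
\cB^*\cB q=\lambda q,\qquad \lambda=\omega^2.
\end{equation}
We look for solutions in $L^2(\RR^3)$ with $\lambda\neq0$. The case $\lambda=0$, of gauge modes and moduli, is well known \cite{RS}.

The following reduction is taken from \cite{FHO}; see also \cite{RS}. Let $L=-D_iD_i-[\phi,[\phi,\cdot\,]]$, a non-negative selfadjoint operator on $su(2)$-valued functions with domain $H^2$.

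\begin{lemma}\label{susy}
For $\lambda\neq0$, $\cB$ maps the $L^2$ solutions of \eqref{lin} bijectively onto $\ker(L-\lambda)^{\oplus3}$.
\end{lemma}

\begin{proof}
Let $\cG\vartheta=(D_i\vartheta,[\phi,\vartheta])$. The Bogomol'nyi equation gives $\cB\cG=0$ and $\cB\cB^*=L\oplus L\oplus L$. A solution of \eqref{lin} thus satisfies $\cG^*q=0$, and so $(\cB^*\cB+\cG\cG^*)q=\lambda q$. This operator is $-\Delta$ plus lower order terms with smooth bounded coefficients, so $q\in H^2$. Hence $\cB q\in L^2$, and its components lie in $\ker(L-\lambda)$. The inverse map is $\lambda^{-1}\cB^*$.
\end{proof}

Let $\mathcal Y$ be a spherical harmonic of degree $j\geq1$, let $\nabla$ be the gradient on the unit sphere, and put $J=j(j+1)$. On the functions
\[
\frac1r\Big(\alpha(r)\,\mathcal Y\hat{\mathbf x}+\frac{v(r)}{\sqrt J}\nabla\mathcal Y
+\frac{\xi(r)}{\sqrt J}\,\hat{\mathbf x}\times\nabla\mathcal Y\Big)\cdot\mathbf t,
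\]
the eigenvalue equation for $L$ separates into two parts \cite[(2.5), (2.6)]{FHO}. The first is $H_j\xi=\lambda\xi$, where
\begin{equation}\label{Hj}
H_j=-\frac{d^2}{dr^2}+\frac J{r^2}-\frac2r+1+W,\qquad
W=\frac2{\sinh^2r}-\frac{2(\coth r-1)}r .
\end{equation}
The operator $H_1$ is the one studied in \cite{BSS}. The second part is the system \eqref{system} with
\begin{equation}\label{Qdef}
Q_1=\frac J{r^2}+\frac2{\sinh^2r}-\lambda,\qquad
Q_2=\frac J{r^2}-\frac2r+1+W-\lambda,\qquad g=\frac{2\sqrt J}{r\sinh r}.
\end{equation}
For $j=0$ only $\alpha$ is present. The solutions for $\lambda=k^2>0$ are then spanned by $(\coth r\mp ik)e^{\pm ikr}$, and there are no eigenvalues.

It is useful to write
\[
Q+\lambda=\frac{M(w)}{r^2}+\diag(0,h^2),\qquad
M(w)=\begin{pmatrix}J+2w^2&-2\sqrt Jw\\-2\sqrt Jw&J-1+w^2\end{pmatrix}.
\]
The matrix $M(w)-j(j-1)$ has positive trace and determinant $2(1-w^2)(j(2j-1)-w^2)\geq0$. Therefore
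\begin{equation}\label{Qlow}
Q+\lambda\geq\frac{j(j-1)}{r^2}.
\end{equation}
The function $r^2Q$ is even and analytic at $0$, and $M(1)$ has eigenvalues $j(j-1)$ and $(j+1)(j+2)$. The constant term in the Laurent series of $Q$ is $-\frac16(M(1)-J+2)-\lambda$, which commutes with $M(1)$. The Frobenius method thus gives a solution \eqref{frob} without logarithms, where $\Lambda(\Lambda-1)=M(1)$ and $\Lambda$ has eigenvalues $j$ and $j+2$. The remaining exponents are $1-j$ and $-1-j$. Eigenfunctions of $L$ are smooth on $\RR^3$, so they give solutions which are $O(r)$ at $0$ and hence regular.

For $0<\lambda<1$ we write $k=\sqrt\lambda$ and $\kappa=\sqrt{1-\lambda}$.

\begin{lemma}\label{asymp}
For $\lambda\geq1$, neither $H_j\xi=\lambda\xi$ nor the system \eqref{system}, \eqref{Qdef} has a non-zero solution which is square integrable at infinity. For $0<\lambda<1$, such solutions of the system are the multiples of one real solution, which satisfies
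\begin{equation}\label{decay}
v\sim r^{1/\kappa}e^{-\kappa r},\qquad v'\sim-\kappa v,\qquad
\alpha\sim-\frac{gv}{(1+\kappa)^2+k^2},\qquad \alpha'=O(gv).
\end{equation}
If this solution is regular, then $K(r)=\int_0^rgP\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Dropping the terms of order $e^{-r}$ leaves decoupled Bessel and Coulomb equations. For $\lambda\geq1$ their solutions oscillate, with amplitude of order $1$ or $r^{1/4}$, and have bounded derivatives. By variation of constants, each non-zero solution of the full problem differs from a non-zero solution of the decoupled one by $O(e^{-r/2})$. It is therefore not square integrable.

For $0<\lambda<1$, Levinson's theorem \cite[Ch.~3, Theorem~8.1]{CL} gives a basis of solutions with leading terms $(e^{\pm ikr},0)$ and $(0,r^{\mp1/\kappa}e^{\pm\kappa r})$, and with the corresponding leading terms for the derivatives. Only multiples of the decaying solution are square integrable. Its first component is $o(v)$ and solves
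\[
\alpha(r)=\int_r^\infty\frac{\sin k(s-r)}k\,\big((Q_1+\lambda)\alpha-gv\big)(s)\,ds .
\]
Since $Q_1+\lambda\to0$, the right hand side is a contraction near infinity in both of the norms $\sup|\alpha/v|$ and $\sup|\alpha/(gv)|$. Hence $\alpha$ and $\alpha'$ are $O(gv)$, and dominated convergence gives \eqref{decay}.

If this solution is regular, we may take it as the first column of $\Psi$, which only multiplies $K$ by a non-zero constant. The second column and its derivative are $O(e^{\kappa r})$. So $K=\alpha'\wedge\alpha=O(gve^{\kappa r})\to0$.
\end{proof}

\subsection{Eigenvalues in the single channels}

\begin{lemma}\label{Wlem}
We have $0<W<\min(2/\sinh^2r,\,1/r^2)$. The function $rW$ is strictly convex and tends to $2$ as $r\to0$.
\end{lemma}

\begin{proof}
With $y=2r$,
\[
W=\frac2{\sinh^2r}\Big(1-\frac{1-e^{-y}}y\Big),\qquad
(rW)''=\frac{2\,\big(y(2+\cosh y)-3\sinh y\big)}{\sinh^4r}.
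\]
The last numerator has non-negative Taylor coefficients. This proves everything except $r^2W<1$, which is equivalent to $(\cosh y-1)/y^2+(1-e^{-y})/y>1$. The left hand side is at least
\[
\frac12+\frac{y^2}{24}+e^{-y/2}\geq\frac12+\frac{y^2}{24}+\frac{2-y/2}e\geq\frac12+\frac2e-\frac3{2e^2}>1.\qedhere
\]
\end{proof}

\begin{proposition}\label{single}
For each $j\geq1$, the eigenvalues of $H_j$ are simple and form a sequence $\lambda_{j,n}$, $n=j+1,j+2,\dots$, which satisfies \eqref{bounds}. Moreover $\lambda_{j+1,n}<\lambda_{j,n}$ for $n\geq j+2$.
\end{proposition}

\begin{proof}
The essential spectrum is $[1,\infty)$, and it contains no eigenvalue by Lemma~\ref{asymp}. The Coulomb operator $-d^2/dr^2+l(l+1)/r^2-2/r+1$ has eigenvalues $1-(l+i)^{-2}$, $i\geq1$. By Lemma~\ref{Wlem}, $H_j$ lies strictly between the Coulomb operators with $l=j$ and with $l(l+1)=J+1$. For the second of these, $l-j=1/(l+j+1)<1/(2j+1)$. The min-max principle gives \eqref{bounds}.

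The ordering is an instance of the theorem of Baumgartner, Grosse and Martin \cite{BGM}, and we include a proof along their lines. Let $u>0$ be the ground state of $H_j$, with eigenvalue $\lambda_0$, and write $u'/u=(j+1)/r-\chi$. For $c\geq0$ let $u_c=r^{j+1}e^{-cr}$. The Wronskian $\cW=uu_c'-u'u_c=uu_c(\chi-c)$ vanishes at $0$ and at $\infty$, and
\[
\cW'=-\frac{uu_c}r\big[\,rW-2+2(j+1)c+(1-\lambda_0-c^2)r\,\big].
\]
The bracket is strictly convex. For $c=0$ it vanishes at $r=0$, so it is first negative and then positive, and $\chi>0$ follows. If $\chi(r_1)>c>\chi(r_2)$ for some $r_1<r_2$, then the bracket would take the signs $-,+,-$ in this order, which is impossible. So $\chi$ is non-decreasing. It is analytic and not constant, so $\chi'>0$ almost everywhere.

With $T=d/dr-u'/u$ we have $T^*T=H_j-\lambda_0$ and $TT^*=H_{j+1}+2\chi'-\lambda_0$. Thus $H_{j+1}+2\chi'$ has the eigenvalues $\lambda_{j,n}$, $n\geq j+2$, and the min-max principle gives the strict inequality.
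\end{proof}

\subsection{The coupled channels at low energy}

\begin{proposition}\label{low}
For $j\geq1$ and $0<\lambda\le3/4$, the solution \eqref{decay} is not regular.
\end{proposition}

\begin{proof}
Put $\beta=-\alpha$, so that $\beta''=Q_1\beta+gv$ and $v''=Q_2v+g\beta$. By \eqref{decay}, $\beta$ and $v$ are positive near infinity. Let $(r_0,\infty)$ be the largest interval on which both are positive. The function $u=r^2e^{-r/2}$ satisfies
\[
\frac{u''}u=\frac2{r^2}-\frac2r+\frac14<Q_2 .
\]
Hence $\cW=v'u-vu'$ is strictly increasing on $(r_0,\infty)$. As it vanishes at infinity, it is negative, and $v/u$ is decreasing. Since $gu=2\sqrt J\,we^{-r/2}$ is decreasing, so is $gv$.

Suppose that $r_0>0$. Then $v(r_0)>0$, so $\beta(r_0)=0$. The energy $\mathcal E=\beta'^2-Q_1\beta^2-2gv\beta$ vanishes at infinity and satisfies
\[
\mathcal E'=-Q_1'\beta^2-2(gv)'\beta>0\quad\text{on }(r_0,\infty).
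\]
This gives $\beta'(r_0)^2=\mathcal E(r_0)<0$, which is absurd. Thus $r_0=0$, and $\cW$ is negative and increasing on the whole half-line. For a regular solution it would tend to $0$ at $r=0$.
\end{proof}

By Lemma~\ref{asymp}, it remains to show that $K$ does not tend to zero when $3/4<\lambda<1$.

\subsection{The coupled channels with $j\geq2$}

We pair \eqref{minors} with a solution of an adjoint system, in which the exponentially small terms of $Q_1$ and $Q_2$ are omitted. Let $C_1=J/r^2-k^2$ and $C_2=J/r^2-2/r+\kappa^2$.

\begin{lemma}\label{mult}
For $j\geq1$ and $0<\lambda<1$, the system
\begin{equation}\label{adj}
\begin{gathered}
-F'=\tX+\tY,\qquad -\tX'=\tZ+C_1F,\qquad -\tY'=\tZ+C_2F,\\
-\tZ'=C_1\tY+C_2\tX+2g
\end{gathered}
\end{equation}
has a solution which is $O(e^{-r})$ at infinity and satisfies
\[
F(r)=\int_1^\infty e^{-pr}f(p)\,dp\ \text{ with }f>0,\qquad
\tY-\tX=\int_r^\infty\Big(1-\frac2s\Big)F(s)\,ds,\qquad F\tZ\geq\tX\tY .
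\]
\end{lemma}

\begin{proof}
Let $C=C_1+C_2$. Given $F$, let $U=\int_r^\infty(1-2/s)F\,ds$ and define
\[
\tX=\tfrac12(-F'-U),\qquad\tY=\tfrac12(-F'+U),\qquad\tZ=\tfrac12(F''-CF).
\]
The first three equations of \eqref{adj} then hold, and the fourth becomes
\begin{equation}\label{third}
-F'''+(CF)'+CF'+\Big(1-\frac2r\Big)U=4g .
\end{equation}
We solve this by a Laplace transform. On densities supported in $[1,\infty)$, the operations $-d/dr$ and $\int_r^\infty$ act as multiplication by $p$ and by $1/p$, and multiplication by $1/r$ acts as $\int_1^p$. The density of $g$ is the step function $\hat g(p)=4\sqrt J\lfloor(p+1)/2\rfloor$. Put $f_1(p)=\int_1^pf$. After integrating by parts, we find that \eqref{third} follows from
\begin{equation}\label{volt}
m(p)f(p)+4\Big(p-\frac1p\Big)f_1(p)=4\hat g(p)+\int_1^p\Big(4Js+2\Big(1-\frac1s\Big)^2\Big)f_1(s)\,ds,
\end{equation}
where
\[
m(p)=p^3-2(\kappa^2-k^2)p+\frac1p=\frac{(p^2-1)^2+4k^2p^2}p>0 .
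\]
This is a linear Volterra equation, with a unique piecewise smooth solution. The function $mf$ is positive at $p=1$ and jumps upwards at $p=3,5,\dots$. Between the jumps,
\[
(mf)'+\frac{4(p-1/p)}m\,(mf)=\Big(4Jp-2\Big(1+\frac1p\Big)^2\Big)f_1 .
\]
The coefficient on the right is non-negative because $J\geq2$. As long as $f$ is positive, so is $f_1$, and an integrating factor shows that $mf$ cannot reach zero. Hence $f>0$ on $[1,\infty)$.

Since $f_1$ is increasing, \eqref{volt} gives $f_1'\le\mathrm{const}\,(1+f_1/p)$. So $f$ grows at most polynomially, which justifies the transform and gives the decay. Finally, \eqref{adj} implies $(F\tZ-\tX\tY)'=-2gF<0$, and $F\tZ-\tX\tY$ vanishes at infinity.
\end{proof}

\begin{proposition}\label{high}
If $j\geq2$ and $3/4<\lambda<1$, then $\liminf_{r\to\infty}K(r)>0$.
\end{proposition}

\begin{proof}
Set
\[
R=\sqrt J,\qquad \theta=\frac2{\sinh^2R},\qquad u_0=\frac{R-1}{R+1},\qquad
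\Omega=FZ+\tZ P+\tX Y+\tY X+2K .
\]
From \eqref{minors} and \eqref{adj},
\begin{equation}\label{Omp}
\Omega'=\frac2{\sinh^2r}\,(FY+\tY P)+W(FX+\tX P)-2gFK .
\end{equation}
We show that $\Omega(R)$ exceeds $\int_R^\infty|\Omega'|$.

\smallskip\noindent
\emph{The value at $R$.} The function $G=j/r-r/(j+1)$ satisfies $G'+G^2\le j(j-1)/r^2-1$ on $(0,R]$, and $G(R)=0$. By \eqref{Qlow} and Lemma~\ref{riccati}, $P>0$ on $(0,R]$ and $\Gamma(R)\geq0$. In particular $K(R)>0$.

Lemma~\ref{mult} gives $-F'\geq F$, and so $F(r+x)\le F(r)e^{-x}$ for $x\geq0$. For $r\geq R>2$, Jensen's inequality then yields
\[
0\le\tY-\tX\le F(r)\int_0^\infty\Big(1-\frac2{r+x}\Big)e^{-x}dx\le\frac{r-1}{r+1}F(r).
\]
Thus $\tX,\tY\geq0$ on $[R,\infty)$. The values $x_0=\tX/F$ and $y_0=\tY/F$ at $R$ satisfy $x_0+y_0\geq1$ and $0\le y_0-x_0\le u_0$, so $x_0y_0\geq(1-u_0^2)/4$. By \eqref{Gam} and $F\tZ\geq\tX\tY$,
\begin{equation}\label{OmR}
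\frac\Omega{FP}\geq\frac{1-u_0^2}4+y_0\Gamma_{11}+x_0\Gamma_{22}+\det\Gamma\qquad\text{at }r=R.
\end{equation}

\smallskip\noindent
\emph{The integral of $\Omega'$.} Write $N=N_1$ and $x=r-R\geq0$. We have $Q+1\geq0$ and
\[
\tr(Q+1)\le\frac{2J}{r^2}+\frac4{\sinh^2r}-\frac2r+1+2\kappa^2\le\frac72 .
\]
Lemma~\ref{growth} gives $N(r)\le N(R)e^{7x/4}$. Also $W\le2/\sinh^2r\le\theta e^{-2x}$ and $g\le\sqrt{2\theta}\,e^{-x}$.

Since $\tX+\tY=-F'$, the sum of the first two terms of \eqref{Omp} is bounded in modulus by
\[
\theta e^{-2x}\int_1^\infty e^{-pr}f(p)\big(|X|+|Y|+p|P|\big)dp
\le\theta e^{-2x}N(r)\int_1^\infty e^{-pr}f(p)\sqrt{2+p^2}\,dp,
\]
where we used \eqref{Nsig}. For $p\geq1$ we have $\sqrt{2+p^2}\le\frac45\sqrt3\,(p+\frac14)$. The integral of this bound over $[R,\infty)$ is therefore at most $\frac45\sqrt3\,\theta F(R)N(R)$.

For the third term, $K'=gP$ gives $|K(r)|\le K(R)+\frac43\sqrt{2\theta}\,N(R)(e^{3x/4}-1)$. Hence
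\[
\int_R^\infty2gF|K|\,dr\le\sqrt{2\theta}\,F(R)K(R)+\tfrac85\,\theta F(R)N(R).
\]
Now $\frac45\sqrt3+\frac85<3$, and $\Gamma(R)\geq0$ implies $N\le P(1+\tr\Gamma+\det\Gamma)$ at $R$. Altogether
\begin{equation}\label{Omint}
\frac1{F(R)P(R)}\int_R^\infty|\Omega'|\,dr\le-\sqrt{2\theta}\,\Gamma_{12}+3\theta\,(1+\tr\Gamma+\det\Gamma),
\end{equation}
with $\Gamma$ evaluated at $R$.

\smallskip\noindent
\emph{Comparison.} The expression $y_0\Gamma_{11}+x_0\Gamma_{22}+\sqrt{2\theta}\,\Gamma_{12}$ is the trace of $\Gamma\geq0$ times a symmetric matrix whose smaller eigenvalue is at least $\frac12(1-\sqrt{u_0^2+2\theta})$. Subtracting \eqref{Omint} from \eqref{OmR}, we obtain for all $r\geq R$
\[
\frac{\Omega(r)}{F(R)P(R)}\geq\Big[\frac{1-u_0^2}4-3\theta\Big]
+\Big[\frac{1-\sqrt{u_0^2+2\theta}}2-3\theta\Big]\tr\Gamma+[1-3\theta]\det\Gamma .
\]
All three brackets are positive. For $j=2$ this follows from $u_0^2<0.177$ and $\theta<0.061$. For $j\geq3$ it follows from $u_0^2+14\theta<1$, which is the inequality $7(R+1)^2<R\sinh^2R$ for $R\geq\sqrt{12}$.

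So $\Omega$ is bounded below by a positive constant. At infinity $\frac12\tr(Q+1)\to\frac12+\kappa^2<\frac34$, so $N=O(e^{3r/4})$ by Lemma~\ref{growth}. As the solution of \eqref{adj} is $O(e^{-r})$, we have $\Omega-2K\to0$.
\end{proof}

\subsection{The coupled channel with $j=1$}

For $j=1$ the constant $\theta$ is too large for the preceding argument. However, $P$ is now positive on an interval which carries most of the coupling, and we can estimate the integral directly.

\begin{proposition}\label{one}
If $j=1$ and $3/4<\lambda<1$, then $\int_0^\infty gP\,dr>0$.
\end{proposition}

\begin{proof}
Since $Q\geq-1$, Lemma~\ref{riccati} with $G=\cot r$ gives $P>0$ and $\Gamma\geq\cot r$ on $(0,\pi)$. We normalise the minors by $P(2)=1$.

For $j=1$, the matrix $\Pi=M(1)/6$ is an orthogonal projection of rank one, $\Lambda=1+2\Pi$, and
\[
Q+\lambda=\frac{6w}{r^2}\,\Pi+\frac{(1-w)^2}{r^2}\diag(2,1)+\diag(0,h^2).
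\]
On $(0,2]$ we have $1-r^2/6\le e^{-r^2/6}\le w\le1-r^2/9$ (see Appendix~\ref{app}) and $h^2\le h(2)^2<0.29$. The last two terms therefore add up to at most $5/12$, and
\[
Q\le\Big(\frac6{r^2}-1\Big)\Pi-\frac13(1-\Pi).
\]
The second part of Lemma~\ref{riccati} gives
\begin{equation}\label{Gup}
\Gamma\le\Big(\frac3r-\frac r7\Big)\Pi+\Big(\frac1r-\frac r9\Big)(1-\Pi)\qquad\text{on }(0,2].
\end{equation}
In particular $P'/P=\tr\Gamma\le4/r-r/4$, so $P\geq(r/2)^4e^{(4-r^2)/8}$ there. Using $g=2\sqrt2\,w/r^2$ and Jensen's inequality for the measure $r^2dr$,
\begin{equation}\label{head}
\int_0^\pi gP\,dr\geq\frac{\sqrt2}8\int_0^2r^2e^{1/2-7r^2/24}dr\geq\frac{\sqrt2}3\,e^{-1/5}>0.38 .
\end{equation}

By \eqref{Gup}, the two eigenvalues of $\Gamma(2)$ lie in $[\cot2,\frac5{18}]$ and $[\cot2,\frac{17}{14}]$ respectively. Their squares are at most $0.21$ and $1.475$. Since $\frac34<k^2<1$,
\[
\frac{N_k(2)^2}{k^2}\le\frac{(k^2+0.21)(k^2+1.475)}{k^2}<3 .
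\]
Now apply Lemma~\ref{growth} with $\sigma=k$. We have $2k>\sqrt3$ and $\tr(Q+k^2)\le1-2/r+4/r^2+4/\sinh^2r$. Together with \eqref{Nsig} and $4(\coth2-1)<0.15$, this gives for $r\geq2$
\[
|P'|\le\frac{N_k}k\le\sqrt3\,e^{\Phi(r)/\sqrt3},\qquad\Phi(r)=r-2\ln\frac r2-\frac4r+0.15 .
\]
In particular $gP$ is integrable. Since $P(\pi)\geq0$, an integration by parts yields
\begin{equation}\label{tail}
\int_\pi^\infty gP\,dr\geq-\sqrt3\int_\pi^\infty e^{\Phi(r)/\sqrt3}\int_r^\infty g(s)\,ds\,dr>-0.33 .
\end{equation}
The last inequality is checked in Appendix~\ref{app}. Adding \eqref{head} and \eqref{tail} completes the proof.
\end{proof}

\subsection{The point spectrum}

\begin{theorem}\label{main}
Let $\lambda\neq0$. The linearised YMH equations \eqref{lin} around the charge one BPS monopole have a non-zero square integrable solution if and only if $\lambda=\lambda_{j,n}$ for some integers $1\le j<n$. The numbers $\lambda_{j,n}$ are pairwise distinct and satisfy \eqref{bounds}. The eigenspace of $\lambda_{j,n}$ has dimension $3(2j+1)$ and consists of the fluctuations
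\[
q=\cB^*b,\qquad b_i=\frac{\xi_{j,n}(r)}r\,(\hat{\mathbf x}\times\nabla\mathcal Y_i)\cdot\mathbf t\quad(i=1,2,3),
\]
where $H_j\xi_{j,n}=\lambda_{j,n}\xi_{j,n}$ and the $\mathcal Y_i$ are spherical harmonics of degree $j$. For every integer $n\geq2$, the interval $(0,1-(n+1)^{-2}]$ contains exactly $\frac12n(n-1)(2n+5)$ eigenvalues, counted with multiplicity.
\end{theorem}

\begin{proof}
By Lemma~\ref{susy} it suffices to find the non-zero eigenvalues of $L\geq0$. Each partial wave of an eigenfunction is a square integrable regular solution of its radial equation. There is none for $j=0$. For $j\geq1$, the coupled system has none with $\lambda\geq1$ by Lemma~\ref{asymp}, and none with $0<\lambda\le3/4$ by Proposition~\ref{low}. For $3/4<\lambda<1$, such a solution would force $K\to0$ by Lemma~\ref{asymp}, which contradicts Proposition~\ref{high} or Proposition~\ref{one}.

Thus all eigenfunctions come from the operators $H_j$, and Proposition~\ref{single} applies. Eigenvalues with different $n$ are separated by \eqref{bounds}, and those with the same $n$ are strictly ordered in $j$. The eigenvalues with a given $n$ have total multiplicity $3\sum_{j=1}^{n-1}(2j+1)=3(n^2-1)$, and summation gives the count.
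\end{proof}

\section{The Laplace operator on the moduli space of two monopoles}\label{moduli}

\subsection{The symmetry sectors}

We recall the facts we need from \cite{AHbook,GM,S}; they are summarised in \cite[Sect.~4]{BSS}. The Atiyah-Hitchin manifold $M_2^0$ carries the complete metric
\[
\frac{b^2}{r^2}dr^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2,\qquad r\geq\pi,
\]
where the $\sigma_i$ are left-invariant forms on $SO(3)$. For large $r$, the functions $a,b,c$ differ by $O(r^2e^{-r})$ from the Taub-NUT functions
\[
a_{\rm TN}=b_{\rm TN}=r\sqrt{1-2/r},\qquad c_{\rm TN}=-2/\sqrt{1-2/r}.
\]
Both triples solve the same first order system, whose right hand side is rational in $r,a,b,c$. Their derivatives therefore also agree up to $O(e^{-2r/3})$.

Let $J_1,J_2,J_3$ be the hermitian generators of the representation of integer spin $j$, and again put $J=j(j+1)$. In angular momentum $j$, the operator $-\Delta$ consists of $2j+1$ copies of a radial problem for a function $u(r)$ with values in the vectors fixed by $e^{i\pi J_1}$. The quadratic form of $-\Delta-\epsilon$ is
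\begin{equation}\label{form}
\int_\pi^\infty\Big(|u'|^2+\frac{b^2}{r^2}\langle u,(V-\epsilon)u\rangle\Big)\mu^2dr,\qquad
V=\frac{J_1^2}{a^2}+\frac{J_2^2}{b^2}+\frac{J_3^2}{c^2},\qquad\mu^2=ra|c|.
\end{equation}
The radial problem splits further according to the sign of $e^{i\pi J_3}$. We label the resulting sectors by $(j,s)$, where $s$ is the smallest value of $|J_3|$ which occurs. The values $s,s+2,\dots$ up to $j$ then occur once each. The complete list is
\[
(j,0)\ \text{ with }j\text{ even},\qquad(j,1)\ \text{ with }j\geq1,\qquad(j,2)\ \text{ with }j\geq3\text{ odd}.
\]
The sectors $(1,1)$, $(2,1)$ and $(3,2)$ are the single channels of \cite{BSS}. All other sectors with $s\neq0$ are coupled systems, and their size is unbounded in $j$.

\subsection{Bound states in all sectors}

For $s=1,2$ and $0\le\epsilon<s^2/4$, define the increasing function
\[
\nu_s(\epsilon)=\frac{s^2-2\epsilon}{\sqrt{s^2-4\epsilon}} .
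\]
The Taub-NUT levels $\frac12\sqrt{n^2-s^2}\,(n-\sqrt{n^2-s^2})$ of \cite{GM} are the solutions of $\nu_s(\epsilon)=n$.

\begin{theorem}\label{AH}
The essential spectrum of $-\Delta$ in the sector $(j,s)$ is $[s^2/4,\infty)$. The sectors with $s=0$ have no discrete spectrum, and every other sector has infinitely many eigenvalues below $s^2/4$. List these in increasing order, with their multiplicity in the radial problem, as $\epsilon_{j,s,n}$, $n=j+1,j+2,\dots$. There are constants $C,\eta>0$, independent of $j$, $s$ and $n$, such that
\begin{equation}\label{TN}
|\nu_s(\epsilon_{j,s,n})-n|\le Ce^{-\eta j}.
\end{equation}
\end{theorem}

\begin{proof}
With $y=\mu u$, the part of \eqref{form} over $[\rho,\infty)$ becomes
\[
\int_\rho^\infty\Big(|y'|^2+\Big\langle y,\Big(\frac J{r^2}+\frac{J_3^2}4-\epsilon-\frac{J_3^2-2\epsilon}r+\mathcal R\Big)y\Big\rangle\Big)dr
+\frac{\mu'(\rho)}{\mu(\rho)}|y(\rho)|^2 .
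\]
If $\rho$ exceeds a fixed constant, then $\mu'(\rho)>0$ and $\|\mathcal R\|\le C(1+J)e^{-r/2}$, uniformly for bounded $\epsilon$. Weyl sequences supported at large $r$ in the channel $|J_3|=s$ show that $[s^2/4,\infty)$ belongs to the essential spectrum. As $-\Delta\geq0$, this settles the case $s=0$.

Let $s\in\{1,2\}$ and $0\le\epsilon<s^2/4$, and let $\mathcal N$ be the dimension of the spectral subspace below $\epsilon$. Choose $\rho\geq6$ so large that $r^2\|\mathcal R\|\le\delta\le1$ for $r\geq\rho$, and define $l_\pm>0$ by $l_\pm(l_\pm+1)=J\pm\delta$. Put
\[
U_l=\frac{l(l+1)}{r^2}+\frac{s^2}4-\epsilon-\frac{s^2-2\epsilon}r .
\]
On $(0,\infty)$, the Coulomb operator $-d^2/dr^2+U_l$ has
\[
\mathcal N_0(l)=\#\{i\geq1:\ l+i<\nu_s(\epsilon)\}
\]
negative eigenvalues. Let $\mathcal N_D(l)$ and $\mathcal N_N(l)$ be the corresponding numbers on $(\rho,\infty)$, with Dirichlet and Neumann conditions.

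Replacing $\mathcal R$ by $\pm\delta/r^2$ decouples the channels. Those with $|J_3|\geq s+2$ are non-negative on $[\rho,\infty)$, since there $\frac14J_3^2(1-4/r)\geq s^2/3>\epsilon$. Dirichlet-Neumann bracketing at $\rho$ gives
\begin{equation}\label{bracket}
\mathcal N_D(l_+)\le\mathcal N\le\mathcal N_{\rm in}+\mathcal N_N(l_-),
\end{equation}
where $\mathcal N_{\rm in}$ counts the Neumann eigenvalues below $\epsilon$ of the compact region $r\le\rho$ in this sector.

For fixed $j$, the number $\mathcal N_{\rm in}$ is bounded uniformly in $\epsilon$. The same bracketing, applied to the Coulomb operator, shows that $\mathcal N_D$ and $\mathcal N_N$ differ from $\mathcal N_0$ by bounded amounts. Hence $\mathcal N=\nu_s(\epsilon)+O(1)$. This identifies the essential spectrum and gives infinitely many eigenvalues. It also proves \eqref{TN} for any finite set of values of $j$.

For large $j$ we take $\rho=\eta_0j$, with $\eta_0>0$ small and fixed. Then we may choose $\delta=O(e^{-\eta_0j/4})$. Since $a,b,|c|\le Cr$, we have $V\geq J/(Cr)^2\geq1$ for $r\le\rho$, and so $\mathcal N_{\rm in}=0$. Moreover, for $|l-j|\le1$,
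\[
\frac{j^2}{2r^2}\le U_l\le\frac{2j^2}{r^2}\qquad\text{on }(0,2\rho].
\]
By Riccati comparison, the logarithmic derivative $\gamma_l$ of the regular solution of $y''=U_ly$ lies between $j/(2r)$ and $2j/r$ on this interval.

Let $\gamma$ be the logarithmic derivative of the solution which satisfies the Dirichlet or the Neumann condition at $\rho$. It is non-negative on $(\rho,2\rho]$. It is bounded at $3\rho/2$, uniformly in $j$, because $\gamma'\le2\eta_0^{-2}-\gamma^2$. From $(\gamma-\gamma_l)'=-(\gamma+\gamma_l)(\gamma-\gamma_l)$ we obtain
\[
|\gamma-\gamma_l|(2\rho)\le C(3/4)^{j/2}.
\]
On the other hand, for $l<l'$ in $[j-1,j+1]$, the difference $d=\gamma_{l'}-\gamma_l\geq0$ satisfies $d'\geq(l'-l)j/r^2-4jd/r$. Integration from $0$ gives $d\geq(l'-l)/(4r)$.

It follows that, for $l=l_\pm$ and $\tau=C'j(3/4)^{j/2}$ with a suitable constant $C'$, we have $\gamma_{l-\tau}\le\gamma\le\gamma_{l+\tau}$ at $2\rho$. None of these solutions has an interior zero before $2\rho$, and $U_{l-\tau}\le U_l\le U_{l+\tau}$. By the Sturm comparison and oscillation theorems, both $\mathcal N_D(l)$ and $\mathcal N_N(l)$ lie between $\mathcal N_0(l+\tau)$ and $\mathcal N_0(l-\tau)$. Since $|l_\pm-j|\le\delta$, \eqref{bracket} yields
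\[
\mathcal N_0(j+\delta+\tau)\le\mathcal N\le\mathcal N_0(j-\delta-\tau)
\]
for every $\epsilon$. This says that $|\nu_s(\epsilon_{j,s,n})-n|\le\delta+\tau$ for all $n$, which proves \eqref{TN}.
\end{proof}

\section{Conclusion}\label{conclusion}

Theorem~\ref{main} shows that a massive excitation of the BPS monopole is a true bound state precisely when parity prevents it from coupling to the massless fields. In particular, hedgehog perturbations have no bound state of non-zero frequency, so none of the resonances seen in \cite{FV,RS} can have zero width. The bound states form hydrogen-like shells of $3(n^2-1)$ states, and the core of the monopole completely removes the degeneracy in $j$ within each shell.

Theorem~\ref{AH} exhibits the same pattern for two monopoles: a sector has discrete spectrum precisely when symmetry removes the channel of zero relative electric charge. Here the picture is not yet complete. One expects that the eigenvalues of Theorem~\ref{AH} exhaust the point spectrum, but we have not proved this. The systems involved can have several open channels, whereas our argument for the single monopole uses the fact that there is only one open and one closed channel.

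\appendix
\section{Elementary estimates for the channel $j=1$}\label{app}

Comparing Taylor coefficients gives $\sinh r/r\le e^{r^2/6}$, which is the lower bound on $w$ used in Proposition~\ref{one}. The upper bound on $(0,2]$ follows from $\sinh r/r\geq1+r^2/6+r^4/120$ and
\[
\Big(1-\frac{r^2}9\Big)\Big(1+\frac{r^2}6+\frac{r^4}{120}\Big)-1=\frac{r^2(4-r^2)(15+r^2)}{1080}\geq0 .
\]

To prove \eqref{tail}, note that for $r\geq\pi$
\[
g(r)\le\frac{4\sqrt2}{1-e^{-2\pi}}\,\frac{e^{-r}}r\le5.67\,\frac{e^{-r}}r,\qquad
\frac{e^{-r}}r\le-\frac d{dr}\,\frac{e^{-r}}{r+3/4}.
\]
The double integral in \eqref{tail} is therefore at most $5.67\int_\pi^\infty I\,dr$, where
\[
I(r)=\frac{e^{-r+\Phi(r)/\sqrt3}}{r+3/4},\qquad
(\ln I)'=-1+\frac{1-2/r+4/r^2}{\sqrt3}-\frac1{r+3/4}.
\]
We have $\Phi(\pi)<1.116$, and so $I(\pi)<0.0212$. On $[\pi,7]$, the function $1-2/r+4/r^2$ is at most $39/49$, which gives $(\ln I)'\le-2/3$. On $[7,\infty)$ it is at most $1$, which gives $(\ln I)'\le-2/5$. Hence
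\[
\int_\pi^\infty I\,dr\le I(\pi)\Big(\frac32+e^{-2(7-\pi)/3}\Big)<1.58\,I(\pi),
\]
and $\sqrt3\cdot5.67\cdot1.58\cdot0.0212<0.33$.

\end{document}
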